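# Rigidity of optimum distributions and of (0,m,b+1)-nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skriganov identified optimum distributions with MDS codes in the Niederreiter–Rosenbloom–Tsfasman (NRT) metric. He constructed them by Hermite interpolation in prime power bases $b$ and dimensions $n\le b+1$. We prove converse theorems in the maximal dimension $n=b+1$. For even $b$ and $m\ge4$, a $(0,m,b+1)$-net in base $b$ exists only if $b$ is a power of 2. For $m\ge5$ it is a scrambled Hermite net. No linearity is assumed. We also classify the linear MDS codes with $q+1$ rows of length $s\ge2$ over every finite field $\mathbb F_q$. In odd bases we show that a single Desarguesian box forces the whole net to be a scrambled Hermite net.

## 1. Results

Identify a point of $[0,1)^n$ with the first $s$ base-$b$ digits of its coordinates. An *optimum $[ns,k]_s$-distribution* is a set of $b^k$ points with the following property: whenever $0\le D_i\le s$ and $\sum D_i=k$, every prescription of the first $D_i$ digits of each coordinate $i$ is met by exactly one point. For $k=s=m$ these are the $(0,m,n)$-nets.

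A *scrambling*, in the sense of Owen, is a permutation of the $s$-digit strings that preserves lengths of common prefixes. Two distributions are *equivalent* if they differ by a permutation of the coordinates and a scrambling of each coordinate. Linear distributions over $\mathbb F_q$ are *linearly equivalent* if the scramblings can be taken linear, that is, triangular.

The *Hermite distribution* has $n=q+1$. Its points are the binary forms of degree $k-1$ over $\mathbb F_q$. The coordinate indexed by $a\in\mathbb P^1(\mathbb F_q)$ lists the first $s$ Taylor coefficients at $a$.

### Previously known results

Skriganov [19] proved that optimum distributions are exactly the MDS codes in the NRT metric, and that their weight spectra depend only on the parameters. Dougherty and Skriganov [6] extended this to arbitrary alphabets. The Hermite construction is in [16, 19] and, for nets, in [7, 14]. It covers all $n\le q+1$. Skriganov showed that this bound is necessary for certain infinite families; an elementary general proof is included at the end of §2.

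Two questions remain at $n=b+1$.

*Must $b$ be a prime power?* A $(0,2,b+1)$-net amounts to a projective plane of order $b$ [14]. A $(0,3,b+1)$-net gives a Laguerre plane, that is, an orthogonal array of strength 3 and index 1 with $b+1$ columns. The obstructions I know come from these two structures. They are the Bruck–Ryser theorem and the exclusion of $b\equiv2\pmod4$, $b>2$ (see [9, Ch. 2]). They leave open $b=12,20,24,28,\dots$ for every $m$.

*Is the construction unique?* Hofer and Suzuki [10] classified the digital $(0,m,3)$-nets in base 2. Ganesan and Vontobel [8] asked whether other linear constructions exist, and announced work on this question. I know of no general uniqueness theorem in print. Arrays with the same parameters were built from shift registers in [4]. Recent work such as [21] determines deep holes of a given Hermite code.

### New results

Let $q=2^r$ and let $\sigma$ generate $\operatorname{Aut}\mathbb F_q$. Define a linear distribution $T_\sigma$ with $k=4$ on the space of bilinear forms $F$ on $\mathbb F_q^2$. The first one, two, three or four digits at $a\in\mathbb P^1$ vanish exactly when, respectively,
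$$F(a,a^\sigma)=0,\qquad F(\cdot,a^\sigma)=0,\qquad F(\cdot,a^\sigma)=F(a,\cdot)=0,\qquad F=0 .$$

In the following statements $n=b+1$ and $s\ge2$.

**Theorem 1 (even bases).** Let $b$ be even and let $X$ be any optimum $[ns,k]_s$-distribution.

- (a) If $4\le k\le(b+1)(s-2)+4$, then $b=2^r$ for some $r$.
- (b) If $5\le k\le(b-1)(s-2)+4$, then $X$ is equivalent to the Hermite distribution.
- (c) If $k=4$, then $X$ is equivalent to exactly one $T_\sigma$. So there are $\varphi(r)$ classes, where $\varphi$ is Euler's function.

**Corollary.** Let $b$ be even and $m\ge4$. A $(0,m,b+1)$-net in base $b$ exists if and only if $b$ is a power of 2. The same holds for $(0,b)$-sequences in base $b$. For $b=2^r$ and $m\ge5$, the number of these nets with $m$-digit coordinates is
$$\frac{(b-2)!\;(b!)^{(b+1)(b^m-1)/(b-1)}}{r\,(b-1)\,b^m}.$$

**Theorem 2 (linear codes).** Let $b=q$ be a prime power, let $0<k<ns$, and put $k'=\min(k,ns-k)$. Every linear optimum $[ns,k]_s$-distribution is linearly equivalent to the Hermite distribution, except in two cases.

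- If $q=2^r\ge8$ and $k'=3$, the linear equivalence classes correspond to the projective classes of ovals in $\mathrm{PG}(2,q)$.
- If $q=2^r\ge8$ and $k'=4$, there are exactly $\varphi(r)$ classes, given by the $T_\sigma$ or their duals.

**Theorem 3 (odd bases).** Let $b$ be odd and let $X$ be an optimum $[ns,k]_s$-distribution with $3\le k\le(b-1)(s-1)+3$. Then $b$ is a prime power and $X$ is equivalent to the Hermite distribution under either of these hypotheses:

- (a) one full plane of $X$ (a box with $b^2$ points, defined in §2) is Desarguesian;
- (b) $k=s\ge p+2$ for some prime $p\mid b$, and $X$ is a subgroup for some abelian group structure on the digits.

Hypothesis (a) is automatic for $b=3,5,7$, since all planes of these orders are Desarguesian.

I do not settle general odd bases without such a hypothesis, nor the nonlinear case $k=3$. Some upper bound on $k$ is needed in Theorem 1. Indeed, for $k=ns-1$, requiring the last digits to sum to $0$ modulo $b$ gives an example in every base.

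### Results used

An *arc* in $\mathrm{PG}(d-1,q)$ is a set of points any $d$ of which are independent. An *oval* is a $(q+1)$-arc in $\mathrm{PG}(2,q)$.

- **(S)** For odd $q$, every oval is a conic [17].
- **(CG1)** For $q=2^r\ge8$, the $(q+1)$-arcs of $\mathrm{PG}(3,q)$ are, up to projectivity, exactly the sets $\{a\otimes a^\sigma:a\in\mathbb P^1\}$ with $\sigma$ a generator of $\operatorname{Aut}\mathbb F_q$ [2].
- **(CG2)** For $q=2^r\ge8$, every $(q+1)$-arc of $\mathrm{PG}(4,q)$ is a normal rational curve [3].
- **(CK)** A Laguerre plane of odd order with one Desarguesian derived plane is Miquelian [5]. That is, up to relabelling, its orthogonal array lists the values of the binary quadratic forms over a finite field.
- **(D)** The dual of a linear optimum $[ns,k]_s$-distribution is an optimum $[ns,ns-k]_s$-distribution [19, Theorem 4.1]. The inner product pairs digit $t$ with digit $s+1-t$.

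## 2. Arrays

Fix an index set $I$ of size $b+1$. For $D\in\mathbb N_0^I$ put $|D|=\sum D_i$, and let $e_i$ be the unit vectors.

An *array* of dimension $d$ and heights $h\in\mathbb N_0^I$ is a set $X$ of $b^d$ points with equivalence relations $\sim_{i,t}$ for $0\le t\le h_i$. These become finer as the *depth* $t$ grows. We require that for $D\le h$ with $|D|\le d$, every class of $\sim_D=\bigcap_i\sim_{i,D_i}$ has $b^{d-|D|}$ points. These classes are the *$D$-boxes*. By counting, $X\to\prod_i X/{\sim_{i,D_i}}$ is onto for such $D$.

A $D$-box is itself an array, of dimension $d-|D|$ and heights $h-D$. It is *full* if $D_i<h_i$ for all $i$. Boxes of dimensions 1 and 2 are *lines* and *planes*. A full plane is an affine plane of order $b$, whose parallel classes are given by the $b+1$ relations $\sim_{D+e_i}$.

An array is *linear* if it can be made a vector space $V$ over $\mathbb F_b$ so that each relation is congruence modulo a subspace. We write $V_D$ for the $D$-box through $0$. Counting gives
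$$V_D+V_E=V_{\min(D,E)}\qquad\text{if }|\max(D,E)|\le d. \tag{1}$$
The same holds for congruences modulo subgroups of an abelian group.

An optimum distribution is an array with $d=k$ and all $h_i=s$. Two distributions are equivalent exactly when their arrays are isomorphic after a permutation of $I$. Indeed, an isomorphism induces in each coordinate a partial bijection of strings preserving common prefix lengths, and this extends digit by digit to a scrambling. A linear isomorphism extends to linear scramblings, by completing an echelon basis.

**The deepest relations are forced.** Suppose that $d\ge3$ and all heights are positive. Relations of depth at least $d$ are equality. If $h_i\ge d-1$, the $(d-2)e_i$-boxes are full planes. So for $x\ne y$,
$$x\sim_{i,d-1}y\iff x\sim_{i,d-2}y\ \text{ and }\ x\not\sim_{j,1}y\text{ for all }j\ne i. \tag{2}$$
Thus the relations of depth at most $d-2$ determine the array. If they are linear, the array is linear, because (2) selects the one remaining direction in a two-dimensional space.

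We use the following condition on the heights:
$$d\ge2,\qquad h_i\ge1\quad\text{and}\quad\sum_{j\ne i}(h_j-1)\ge d-2\qquad\text{for all }i. \tag{R}$$
It guarantees a full plane, and it passes to full boxes of dimension at least 2. If $d\ge3$, it implies that at least two heights are at least 2.

Write $\Delta_u\psi(x)=\psi(x+u)-\psi(x)$. For fixed $u$, the elements $v$ with $\Delta_u\Delta_v\psi\equiv0$ form a subgroup.

**Lemma 1.** Let $V$ be a linear array satisfying (R).

- (a) Every additive endomorphism of $V$ preserving all $V_D$ is a scalar.
- (b) Every isomorphism $\psi$ from $V$ to a linear array $V'$ with $\psi(0)=0$ is semilinear.

*Proof.* For $d=2$ the lines through $0$ are all the one-dimensional subspaces, so (a) holds. For $d\ge3$ choose $i\ne j$ with $h_i,h_j\ge2$. Then $V_{e_i}$ and $V_{e_j}$ satisfy (R), span $V$, and intersect nontrivially. Induction gives (a). It also shows that $V$ is spanned by its full planes through $0$.

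For (b), if $u\in V_A$ then $\Delta_u\psi$ takes values in $V'_A$. So for $u,v$ in distinct lines $V_A,V_B$, the function $\Delta_u\Delta_v\psi$ takes values in $V'_A\cap V'_B=0$. A line of a full plane lies in the sum of two other lines. Hence $\Delta_u\Delta_v\psi=0$ whenever $u,v$ lie in lines of full planes, and therefore for all $u,v$. So $\psi$ is additive. By (a), it conjugates scalars to scalars. ∎

**Remark (why $b+1$ is maximal).** Every optimum distribution with $s\ge2$ and $2\le k\le ns-2$ has $n\le b+1$. If $k-2\le n(s-1)$, there is a full plane, and the lines through one point give $1+n(b-1)\le b^2$. Otherwise choose $h\in\{s-1,s\}^n$ with $|h|=k+2$ and fix the first $h_i-1$ digits of each coordinate. The next digits form a code of length $n$, size $b^{n-2}$ and Hamming distance at least 3. Sphere packing gives the same inequality.

## 3. Linearity is a local property

**Lemma 2.** Let $X$ satisfy (R), with $d\ge4$. Suppose that three indices $1,2,3$ have heights at least 2, and that all $e_1$-, $e_2$- and $e_3$-boxes are linear. Then $X$ is linear.

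*Proof.* Call these boxes *walls*. They form three families. Each wall carries the operation $[x,y,z]=x-y+z$. Two walls from different families meet in a box satisfying (R). By Lemma 1(b), their operations agree there.

*Step 1: operations on prefixes.* Let $1\le t\le\min(h_i,d-2)$, and let $\pi=\pi_{i,t}:X\to J=X/{\sim_{i,t}}$ be the quotient map. Every wall of a family $j\ne i$ maps onto $J$ and induces an operation on $J$.

Two walls from distinct families $j,l\ne i$ induce the same operation, because their intersection still maps onto $J$. At least two such families exist, so all these induced operations coincide.

If $i\in\{1,2,3\}$, then $\pi$ also respects the operation of each $e_i$-wall $H$. To see this, take a wall $H'$ of another family. Given $x,y,z\in H$, choose $x',y',z'\in H\cap H'$ with the same images in $J$. Since $\sim_{i,t}$ is a congruence on $H$,
$$\pi[x,y,z]=\pi[x',y',z']=[\pi x,\pi y,\pi z].$$
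Thus $\pi$ respects the operation of every wall. Choose a point $0\in X$. Each $J$ becomes an abelian group with zero $\pi(0)$.

*Step 2: addition on $X$.* Choose $E$ with $e_1+e_2+e_3\le E\le h$ and $|E|=d$. Then all $E_i\le d-2$. The bijection $X\to\prod_iX/{\sim_{i,E_i}}$ makes $X$ an abelian group, and this group induces the given operation on each wall.

For $j=1,2,3$, the map $X/{\sim_{j,E_j}}\to X/{\sim_{j,1}}$ is a homomorphism, since both groups are quotients of a wall of another family. So the walls of family $j$ are the cosets of a subgroup $V_j$. Put $V_{jl}=V_j\cap V_l$. By counting, $X=V_{12}+V_{13}+V_{23}$.

Any two of these three subgroups lie in a common $V_j$. By Step 1, $\Delta_u\Delta_v\pi_{i,t}=0$ for $u,v$ in their union, and hence for all $u,v$. So every $\pi_{i,t}$ with $t\le d-2$ is a homomorphism.

*Step 3: scalars.* Let $\alpha_1$ be a scalar map of $V_1$. By Lemma 1(a), for $j=2,3$ there is a unique scalar map $\alpha_j$ of $V_j$ that agrees with $\alpha_1$ on $V_{1j}$. On $V_{23}$ the map $\alpha_2-\alpha_3$ is a scalar, again by Lemma 1(a). It vanishes on $V_1\cap V_2\cap V_3\ne0$, so it is zero.

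Hence $\alpha_1$ and $\alpha_2$ define an endomorphism $\alpha$ of $X=V_1+V_2$, which equals $\alpha_3$ on $V_3=V_{13}+V_{23}$. The assignment $\alpha_1\mapsto\alpha$ is a ring homomorphism, so it makes $X$ a vector space.

For $t\le d-2$, equation (1) shows that $\ker\pi_{i,t}$ is the sum of its intersections with two subgroups $V_j,V_l$, where $j,l\ne i$. It is therefore a subspace. Equation (2) handles the remaining relations. ∎

## 4. Dimension four in an even base

The first lemma is the classical nucleus argument for even order, which goes back to Qvist.

**Lemma 3.** Let $b$ be even and let $Y$ be an array of dimension 3 with positive heights. Call $x,y$ *tangent* if $x\sim_{i,1}y$ for exactly one $i$. Then "equal or tangent" is an equivalence relation. Each class is an affine plane of order $b$ with parallel classes $\sim_{i,1}$, $i\in I$.

*Proof.* Say that $x,y$ *agree at $i$* if $x\sim_{i,1}y$. Distinct points agree at no more than two indices. Let $K_x$ consist of $x$ and the points tangent to it. The $e_i$-box of $x$ contains $b^2-1-b(b-1)=b-1$ points tangent to $x$. So $|K_x|=b^2$.

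Let $L$ be an $(e_i+e_j)$-box with $i\ne j$ and $x\notin L$. At each of the other $b-1$ indices, exactly one point of $L$ agrees with $x$.

- If $L$ agrees with $x$ at neither $i$ nor $j$, some point of $L$ has exactly one agreement, because $b-1$ is odd.
- If $L$ agrees with $x$ at one of $i,j$, one of its $b$ points has no further agreement.

So $K_x$ meets each of the $b^2$ boxes of type $e_i+e_j$, and hence meets each exactly once. Therefore $K_x$ is an affine plane as stated. Any two of its points are tangent, so $K_y=K_x$ for all $y\in K_x$. ∎

The next lemma is a form of Johnson's theorem on derivable nets [11]. We give a direct proof.

**Lemma 4.** Let $b\ge2$. Let a set $Z$ of $b^4$ points have partitions $\mathcal P_i$ and $\mathcal N_a$ ($i,a\in I$) into sets of size $b^2$, called *planes* and *sheets*. Assume that:

1. planes from different $\mathcal P_i$ meet in exactly one point;
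2. each plane is an affine plane whose parallel classes are the traces of the $\mathcal N_a$;
3. each sheet is an affine plane whose parallel classes are the traces of the $\mathcal P_i$.

Then $b$ is a prime power and the planes are Desarguesian. Moreover $Z$ has an $\mathbb F_b$-vector space structure in which each partition consists of the cosets of a subspace.

*Proof.* Fix $i\ne j$ and distinct planes $\Pi,\Pi'\in\mathcal P_i$. For $x\in\Pi$, let $x'$ be the point of $\Pi'$ in the $\mathcal P_j$-plane of $x$. By condition 3, a sheet through $x$ meets $\Pi'$ if and only if it contains $x'$. By condition 2, exactly one sheet contains both $x$ and $x'$.

So the sheets meeting both $\Pi$ and $\Pi'$ partition $\Pi$ into lines. These lines are parallel. Hence these sheets belong to a single $\mathcal N_a$, and every $\mathcal N_a$-sheet that meets $\Pi$ also meets $\Pi'$.

It follows that the images of the $\mathcal N_a$-sheets partition $Q_i=Z/\mathcal P_i$ into sets of size $b$. Call them $a$-lines. As $a$ varies they make $Q_i$ an affine plane. Each $\mathcal P_j$-plane maps bijectively to $Q_i$, taking $a$-lines to $a$-lines.

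Choose two indices $0,\infty$, so that $Z=Q_0\times Q_\infty$. Each of the $(b-1)b^2$ planes in the other families is the graph of a direction-preserving isomorphism $Q_0\to Q_\infty$. Use one of them to identify $Q_\infty$ with $Q_0$. Then $Q_0$ has $(b-1)b^2$ distinct dilatations.

A dilatation is determined by the images of two points. So the dilatations are transitive on ordered pairs of distinct points with a given direction. This is the classical criterion for the plane to be coordinatised by a division ring [1, Ch. II]. By Wedderburn's theorem, $Q_0=\mathbb F_b^2$.

The graphs now have the form $y=\lambda x+v$. Disjoint graphs have the same $\lambda$, so each $\mathcal P_i$ is a coset partition. Each $\mathcal N_a$-sheet lies in a product of two $a$-lines, and equals it by counting. So $\mathcal N_a$ is a coset partition too. ∎

**Proposition 5.** If $b$ is even, every array of dimension 4 with all heights at least 2 is linear. In particular, $b$ is a power of 2.

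*Proof.* Let $\mathcal P_i$ be the partition into $2e_i$-boxes. Condition 1 of Lemma 4 holds by the definition of an array.

Let $\mathcal N_a$ be the partition obtained by applying Lemma 3 in each $e_a$-box. The depth-one relations of such a box are $R_a={\sim_{a,2}}$ and $R_j={\sim_{j,1}}$ for $j\ne a$.

*Condition 3.* A sheet of $\mathcal N_a$ has parallel classes $R_j$. Suppose two distinct points of the sheet satisfy $R_j$ with $j\ne a$. They lie in a full $(e_a+e_j)$-plane and satisfy no other $R_l$. So they satisfy $\sim_{j,2}$. Thus the parallel classes of the sheet are the traces of the $\mathcal P_j$.

*Condition 2.* Let $\Pi\in\mathcal P_i$. For $a\ne i$, the trace of $\mathcal N_a$ on $\Pi$ consists of the $(2e_i+e_a)$-lines. This gives $b$ parallel classes. Two distinct points of $\Pi$ lie in the same $\mathcal N_i$-sheet exactly when none of these lines joins them. So the trace of $\mathcal N_i$ is the last parallel class.

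By Lemma 4, the array becomes a vector space in which all $\mathcal P_i$ and $\mathcal N_a$ are coset partitions. An $e_a$-box is a union of $\mathcal P_a$-planes and also a union of $\mathcal N_a$-sheets. The two corresponding subspaces meet in dimension 1, so their sum has $b^3$ elements. The $e_a$-boxes are therefore the cosets of this sum. All relations of depth at most 2 are now linear, and (2) finishes the proof. ∎

## 5. Proof of Theorem 2

Let $S_j$ be the space of binary forms of degree $j$ over $\mathbb F_q$. Call a linear array $V$ of dimension $d$ *Hermite* if there are pairwise non-proportional linear forms $\ell_i$ and a linear isomorphism $V\to S_{d-1}$ taking each $V_D$ to the multiples of $\ell^D=\prod\ell_i^{D_i}$.

When the heights are positive, the hyperplanes $V_{e_i}$ form an arc in the dual projective space. We call it the *arc of $V$*.

**Lemma 6.** Let $V$ be a linear array satisfying (R). If the arc of every full three-dimensional box is a conic, then $V$ is Hermite.

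*Proof.* The case $d=2$ is immediate, and $d=3$ follows from (2). For $d\ge4$ we combine two projections, as is standard for arcs [12].

Choose indices $1,2$ of height at least 2. By induction there are linear isomorphisms
$$\psi_1:V_{e_1}\to\ell_1S_{d-2},\qquad \psi_2:V_{e_2}\to\ell'_2S_{d-2},$$
taking $V_D$ to the multiples of $\ell^D$ and of $\ell'^D$ respectively.

Take a full plane $V_D$ with $D\ge e_1+e_2$. On it, $\psi_2\psi_1^{-1}$ induces an automorphism of $S_1$ sending each $\langle\ell_i\rangle$ to $\langle\ell'_i\rangle$. After a linear substitution we may therefore assume $\ell'_i=\ell_i$.

By Lemma 1(a), $\psi_1$ and $\psi_2$ differ by a scalar on $V_{e_1+e_2}$. Rescale $\psi_2$ and combine the two maps into an isomorphism
$$V=V_{e_1}+V_{e_2}\longrightarrow\ell_1S_{d-2}+\ell_2S_{d-2}=S_{d-1}.$$
It takes $V_{te_i}$ to the multiples of $\ell_i^t$ for $t\le d-2$. This is clear for $i=1,2$. For other $i$ it follows from $V_{te_i}=V_{te_i+e_1}+V_{te_i+e_2}$. Now apply (2). ∎

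**Lemma 7.** Let $q\ge8$ be even. Let $V$ be a linear array of dimension $k\ge5$ with all heights equal to $s\ge2$. Then the arc of every full three-dimensional box $V_D$ is a conic.

*Proof.* We have $|D|\ge2$. If the support of $D$ contains distinct indices $i,j$, put $E=e_i+e_j$. Otherwise the support is $\{i\}$; put $E=2e_i$. By (CG2), the five-dimensional array $U=V_{D-E}$ can be identified with $S_4$ so that $U_{e_l}=\ell_lS_3$ for all $l$.

*Claim: if $l$ has height at least 2 in $U$, then $U_{2e_l}=\ell_l^2S_2$.* This is a special case of [18], which we prove directly.

Put the node $l$ at infinity. Then $U_{e_l}$ is the space of polynomials of degree at most 3, and $U_{2e_l}$ is the kernel of a functional $\lambda$ on it. Write $\lambda_t=\lambda(z^t)$. For distinct $u,v,w\in\mathbb F_q$, the array property gives
$$0\ne\lambda\big((z+u)(z+v)(z+w)\big)=\mu_2+\mu_1(u+v)+\mu_0uv,\qquad \mu_t=\lambda_{t+1}+w\lambda_t .$$

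Fix $w$ with $\mu_0\ne0$. The right side vanishes exactly when
$$(\mu_0u+\mu_1)(\mu_0v+\mu_1)=\delta,\qquad \delta=\mu_1^2+\mu_0\mu_2 .$$
If $\delta\ne0$, this equation has $q-1\ge7$ solutions $(u,v)$. One has $u=v$ and at most two involve $w$, which is a contradiction.

So $\delta=0$, and the root $\mu_1/\mu_0$ must equal $w$. These two equations give $(\lambda_2,\lambda_3)=w^2(\lambda_0,\lambda_1)$. If $(\lambda_0,\lambda_1)\ne0$, this holds for at most one $w$, while $\mu_0=0$ also holds for at most one $w$. Hence $\lambda_0=\lambda_1=0$.

Now $\lambda_3+\lambda_2(u+v+w)\ne0$ for all distinct $u,v,w$. Every element of $\mathbb F_q$ is a sum of three distinct elements, so $\lambda_2=0$. This proves the claim.

If $E=e_i+e_j$, the claim applies at $i$ and at $j$. It gives $U_{E+e_l}=\ell_i\ell_j\ell_lS_1$ for every $l$, so the arc of $U_E=V_D$ is a conic.

If $E=2e_i$, the claim applies at every index. Put $i$ at infinity. Then $U_E$ is the space of polynomials of degree at most 2. Let $\nu$ be a functional on it with kernel $U_{3e_i}$, and write $\nu_t=\nu(z^t)$. The array property gives
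$$\nu_2+\nu_1(u+v)+\nu_0uv\ne0$$
for all $u,v$, including $u=v$. So the coefficient $\nu_1+\nu_0v$ of $u$ vanishes for every $v$, and $\nu_0=\nu_1=0$. The arc is again a conic. ∎

*Proof of Theorem 2.* The adjoint of a linear scrambling is a linear scrambling. So duality (D) is a bijection on linear equivalence classes, and we may assume $k\le ns/2$. Whenever there is only one class, it is the class of the Hermite distribution.

The case $k=1$ is trivial. For $k\ge2$, condition (R) holds because $(q+1)s/2-2\le q(s-1)$.

For odd $q$, every oval is a conic by (S). The same holds for $q=2,4$, where an oval has at most five points. Lemma 6 settles these fields. Lemmas 6 and 7 settle even $q\ge8$ with $k\ge5$, and $k=2$ is immediate. It remains to treat even $q\ge8$ with $k=3$ or $4$.

*The case $k=3$.* By (2), the oval determines the array. Conversely, any oval together with its tangent lines defines an array.

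*The case $k=4$: existence.* Each $T_\sigma$ is an array. The digit pattern $(1,1,1,1)$ is covered by (CG1). For the other patterns, a form with $F(\cdot,a^\sigma)=0$ is a product $\ell(u)\ell'(v)$ with $\ell'(a^\sigma)=0$. If it is nonzero, then $\ell$ and $\ell'$ each have only one projective zero. This verifies the patterns $(2,1,1)$, $(3,1)$ and $(2,2)$.

*The case $k=4$: completeness.* By (CG1), the arc of $V$ is $\{a\otimes a^\sigma\}$. It lies on the hyperbolic quadric of pure tensors. Let $L_a$ be the projective line annihilating $V_{2e_a}$.

Project from the arc point at $a=\infty$. The other arc points become $(1,t,t^\sigma)$, $t\in\mathbb F_q$. Together with $(0,1,0)$ and $(0,0,1)$ they form a $(q+2)$-arc. The image of $L_\infty$ lies on no secant of the first $q$ points. A point outside a $(q+2)$-arc lies on $(q+2)/2>2$ of its secants. So the image is $(0,1,0)$ or $(0,0,1)$, and $L_\infty$ lies on the quadric.

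The maps $g\otimes g^\sigma$ preserve the quadric and are transitive on the arc, so the same argument applies to every $L_a$. These lines are pairwise skew, so they belong to one ruling. By (2), $V$ is $T_\sigma$ or, after transposition, $T_{\sigma^{-1}}$.

*The case $k=4$: distinctness.* Consider any equivalence $T_\sigma\to T_\tau$, linear or not, and let $g$ be its coordinate permutation. After a translation it is semilinear by Lemma 1, say with field automorphism $\theta$. It respects the subspaces
$$P_i=V_{2e_i},\qquad N_a=\sum_{i\ne a}V_{2e_i+e_a}=\{F:F(a,\cdot)=0\}.$$
The lines $P_i\cap N_a$ are parametrised projectively by $a$ inside $P_i$, and by $i^\sigma$ inside $N_a$. So both $g$ and $i^\sigma\mapsto g(i)^\tau$ are $\theta$-semilinear maps of $\mathbb P^1$. Hence $\tau\theta\sigma^{-1}=\theta$, and $\sigma=\tau$. ∎

## 6. Proofs of the nonlinear results

*Proof of Theorem 1.* For (a), choose $D$ with $|D|=k-4$ and all $D_i\le s-2$. Apply Proposition 5 to a $D$-box.

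For (b) and (c), we show that an array in an even base is linear whenever $d\ge4$, all $h_j\ge2$, and
$$\sum_{j\ne i,i'}(h_j-2)\ge d-4\qquad\text{for all }i\ne i'.$$
For $d=4$ this is Proposition 5. For $d\ge5$, at least three heights are at least 3. The three corresponding families of walls satisfy the same hypotheses, so they are linear by induction. Condition (R) holds, since $\sum_{j\ne i}(h_j-1)\ge d-4+b$. Lemma 2 completes the induction.

Thus $X$ is equivalent to a linear distribution. For $b\ge8$ we have $ns-k\ge2s+2b-6>4$. Theorem 2 and the distinctness argument above give (b) and (c). ∎

*Proof of the Corollary.* The case $k=s=m$ lies within the ranges of Theorem 1. A $(0,b)$-sequence yields $(0,m,b+1)$-nets for all $m$ [15, Lemma 4.22]. Both objects exist in prime power bases [14]. This proves the existence statements.

For $m\ge5$, the nets form one orbit of the group generated by scramblings and coordinate permutations. This group has order
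$$(b+1)!\,(b!)^{(b+1)(b^m-1)/(b-1)}.$$
Each coordinate of a net takes every value exactly once. So the stabiliser of the Hermite net is the automorphism group of its array, with permutations of $I$ allowed.

This group contains the $b^m$ translations. By Lemma 1, an automorphism fixing $0$ is semilinear. Its restriction to a full plane shows that it permutes $I$ by an element of $\mathrm{P\Gamma L}_2(b)$. Every such element occurs, by substitution, and the kernel consists of the $b-1$ nonzero scalars. The stabiliser therefore has order $b^m(b-1)\cdot rb(b^2-1)$. Dividing gives the formula. ∎

*Proof of Theorem 3(a).* We show that an array in an odd base with a Desarguesian full plane is linear whenever $d\ge3$, all $h_j\ge1$, and
$$\sum_{j\ne i,i'}(h_j-1)\ge d-3\qquad\text{for all }i\ne i'.$$
Theorem 2 then gives the result.

For $d=3$, the depth-one relations define a Laguerre plane. The projective closure of a full plane of the array is dual to that of a derived plane. So (CK) and (2) apply.

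For $d\ge4$, at least three heights are at least 2, and it follows that (R) holds. Choose three such indices, one of them in the support of the vector $D$ of the Desarguesian plane. The wall containing that plane is linear by induction.

A linear wall shares a full plane with every wall of another family. That plane is Desarguesian, so the other wall is linear by induction. Applying this twice shows that all walls are linear. Lemma 2 completes the induction. ∎

*Proof of Theorem 3(b).* Pass to a box $V$ through $0$ of dimension $p+2$. Its heights are at least $p+2$, and all $V_D$ are subgroups. For $a\in I$ put
$$Y=V_{e_a},\qquad N_a=\bigcup_{i\in I}Y_{pe_i}.$$
The set $N_a$ has $1+(b+1)(b-1)=b^2$ elements. We show that it is a subgroup.

Let $\chi$ be a character of $Y$. Summing $\chi$ over the lines through $0$ of a plane $Y_D$ shows that $\chi$ is trivial on exactly $1$ or $b+1$ of them. So the number of tuples $(i_1,\dots,i_p)$ for which $\chi$ is trivial on $Y_{e_{i_1}+\dots+e_{i_p}}$ is congruent to $(b+1)^{p-1}\equiv1\pmod p$.

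Rotate these tuples cyclically, as in McKay's proof of Cauchy's theorem [13]. The number $t(\chi)$ of constant tuples among them is then $1$ modulo $p$. In particular $t(\chi)\ge1$. Therefore
$$f(\chi):=\sum_{v\in N_a}\chi(v)=b\,(t(\chi)-1)\in[0,b^2].$$

By orthogonality, $f$ has mean $1$ and $f^2$ has mean $b^2$. So the nonnegative function $f(b^2-f)$ has mean zero. Hence $f$ takes only the values $0$ and $b^2$, the latter for a proportion $b^{-2}$ of the characters. These are exactly the characters trivial on $N_a$. So $N_a$ generates a group of order $b^2$, which must be $N_a$ itself.

Put $P_i=V_{pe_i}$. Then $P_i\cap P_j=0$ for $i\ne j$, because $2p\ge p+2$. Also $P_i\cap N_a=V_{pe_i+e_a}$. The sum $Z$ of two of the $P_i$ contains every $N_a$, and hence every $P_i$. The cosets of the $P_i$ and $N_a$ in $Z$ satisfy the hypotheses of Lemma 4. So the full planes $P_i$ are Desarguesian, and part (a) applies. ∎
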